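# Pathwidth, Treedepth, Directed Feedback Vertex Set and Bandwidth in Subexponential Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the pathwidth, treedepth and bandwidth of an $n$-vertex graph, and the size of a minimum feedback vertex set of an $n$-vertex digraph, exactly in $2^{o(n)}$ time and polynomial space. The previous bounds were $c^n$ with $c\ge 1.89$. We reduce these problems to the constraint satisfaction algorithm behind the recent refutation of the Exponential Time Hypothesis. That algorithm saves a factor $\sqrt{\log n}$ in the exponent, whereas a vertex ordering takes about $n\log n$ bits. We close this gap by applying the bucket method of Fürer, Gaspers and Kasiviswanathan at all scales at once.

## 1. Introduction

Preprints of OpenAI [15] and Claude (Anthropic) [5] solve 3-SAT in time $2^{o(n)}$, refuting the Exponential Time Hypothesis (ETH). Subexponential algorithms have since been derived for $k$-Set Cover and Hamiltonicity [13] and for undirected feedback vertex sets [17]. To our knowledge, the question has remained open for the classical vertex-ordering problems, and the best bounds are the following. See [3] for background and for exponential-time approximations.

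| Problem | Best previous time |
|---|---|
| Pathwidth and directed pathwidth | $O(1.89^n)$, Kitsunai et al. [11] |
| Treedepth | $O^*(1.9602^n)$, Fomin, Giannopoulou and Pilipczuk [9] |
| Directed feedback vertex set | $O^*(1.9977^n)$, Razgon [16] |
| Minimum interval completion | $O^*(2^n)$, Bodlaender et al. [4] |
| Bandwidth | $O(4.383^n)$, or $O(9.363^n)$ in polynomial space, Cygan and Pilipczuk [6, 7] |

**Theorem 1.** Every problem in the table can be solved exactly and deterministically, in polynomial space and time
$$2^{O\left(n(\log\log n)^4/(\log n)^{1/4}\right)}.$$

There is no restriction on the number of edges or on the value of the optimum. For three further problems we obtain a bound in terms of the input size.

**Theorem 2.** Let $s$ be the number of vertices plus edges. Directed feedback arc set, cutwidth and minimum linear arrangement can be solved deterministically in polynomial space and time $2^{O(s(\log\log s)^4/\sqrt{\log s})}$.

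We use one external result, which we do not reprove.

**Theorem A** ([5, 15], as stated in [13, Theorem 2.2]). Consider $\nu\ge2$ Boolean variables and constraints $f_j:\{0,1\}^{S_j}\to\{0,1\}$ with nonempty scopes $S_j$. Suppose that $|S_j|\le \nu^{9/10}$, that $\sum_j|S_j|=O(\nu)$, and that each $f_j$ can be evaluated in time $\nu^{O(1)}$. Then satisfiability can be decided deterministically in time $2^{O(\nu/\sqrt{\log \nu})}$ and space $\nu^{O(1)}$.

Some such ingredient is necessary. Vertex Cover reduces to directed feedback vertex set on the same vertices, so Theorem 1 itself contradicts ETH.

**The idea.** To approximate bandwidth, Fürer, Gaspers and Kasiviswanathan [10] replace an ordering by an assignment to buckets and divide connected components into large and small ones. Large components are few, so their locations can be guessed. Small components matter only through the *capacity vector* that they produce, and there are few such vectors.

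We apply this dichotomy in every dyadic interval of an optimal ordering. Each vertex inherits its approximate position from the smallest interval in which its component is large. What remains is to pack anonymous small components into buckets. We show that both parts have short certificates of the kind that Theorem A can search for.

We also use the Kleitman–Winston selection rule [12], ball growing [2] and the halving argument from learning theory [14]. From [13] we take the use of lexicographically first solutions and of sparse messages between fixed blocks.

Logarithms are binary, and inputs are assumed to be sufficiently large. To *guess* means to try all possibilities in turn, reusing space.

## 2. A general ordering problem

The following problem extends topological sorting under a regular constraint [1]. Fix a constant $c$. An instance of **Ordering** on $n$ *nodes* consists of:

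- an alphabet $\Sigma$ of at most $(\log n)^c$ letters, including a special letter $\bot$;
- a partition of the nodes into *groups* of size at most $c$, each with a list of permitted assignments of letters to its nodes;
- a loopless digraph $\Gamma$ on the nodes;
- a deterministic automaton over $\Sigma$ whose states have at most $(\log n)^c$ bits, with transitions and acceptance given by circuits of size at most $n^c$.

A node is *live* if its letter is not $\bot$, and *dead* otherwise. An arc is live if both its ends are. A *solution* is a permitted assignment of letters together with a linear order of all nodes, such that every live arc points forward and the automaton accepts the resulting word.

**Theorem 3.** Ordering can be decided deterministically in polynomial space and

- (a) in time $2^{O(s(\log\log s)^4/\sqrt{\log s})}$, where $s$ is the number of nodes plus arcs;
- (b) in time $2^{O(n(\log\log n)^4/(\log n)^{1/4})}$.

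### Proof of Theorem 1 from Theorem 3(b)

We express each decision problem with $O(n)$ nodes. Groups are singletons unless stated otherwise.

**Directed feedback vertex set.** Take the input digraph as $\Gamma$, after forcing vertices with loops to be dead and deleting the loops. The automaton checks that at most $k$ nodes are dead.

**Pathwidth and interval completion.** For each vertex $v$ create nodes $v^+$ and $v^-$ with letters $+$ and $-$. They open and close an interval for $v$. Add the arc $u^+\to v^-$ whenever $u=v$ or $u,v$ are adjacent. The topological orders are exactly the endpoint orders of interval supergraphs.

For pathwidth at most $k$, the automaton checks that at most $k+1$ intervals are ever open. For interval completion, it counts the edges of the supergraph by adding, at each opening, the number of intervals already open. For directed pathwidth, add $u^+\to v^-$ only when $u=v$ or $(u,v)$ is an arc.

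**Treedepth.** Use the same nodes and arcs as for pathwidth. Make $\{v^+,v^-\}$ a group with letters $(+,i),(-,i)$ for a common *tag* $0\le i\le\log n$. The automaton counts the open vertices of each tag and enforces three rules:

1. At most $k$ vertices are open.
2. A letter with tag $i$ occurs only when no vertex of larger tag is open.
3. If a vertex of tag $i$ is still open after a letter $(-,i)$, then the next letter is $(-,i)$.

In a solution, the open vertices have nondecreasing tags in order of opening. Closings come in runs, each of which closes all open vertices of the largest tag. Reorder each run so that it closes its vertices in reverse order of opening. This violates no arc and makes the intervals laminar. Containment then defines a rooted forest of height at most $k$ in which adjacent vertices are comparable. So the treedepth is at most $k$.

Conversely, take such a forest. For each non-leaf vertex, call one child with a largest subtree *heavy* and the other children *light*. Tag each vertex by the number of light vertices on its path from the root, which is at most $\log n$. A depth-first traversal that visits heavy children last obeys the rules.

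**Bandwidth at most $b$, when $b\ge n/\log^3n$.** We use the segment-and-offset view of [6, 8]. Write the positions $0,\dots,n-1$ as $sb+o$ with $0\le o<b$, and call $s$ the segment. List the positions by increasing $o$, breaking ties by decreasing $s$. Let $w$ be the resulting word of segments.

A layout is then a list of the vertices with segments $s(v)$ that spell $w$. It has bandwidth at most $b$ exactly when, for all adjacent $u,v$:

- (i) $s(u)\le s(v)+1$;
- (ii) if $s(v)=s(u)+1$, then $v$ is listed before $u$.

Give $v$ a group $\{v^+,v^-,v^0,v^1,v^2\}$ with one permitted assignment for each segment $s$. It gives $v^\pm$ the letter $(\pm,s)$, gives $v^{s\bmod3}$ the letter $(*,s)$, and makes the other two nodes dead. For every ordered adjacent pair $u,v$, add the arc $u^+\to v^-$ and the arcs $v^{(i+1)\bmod 3}\to u^i$ for $i=0,1,2$.

Give $(+,s)$ the key $2s$ and $(-,s)$ the key $2s+3$. The automaton checks that the keys are nondecreasing and that the starred letters spell $w$. Arcs of the first kind then express (i). Given (i), arcs of the second kind express (ii).

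**Bandwidth at most $b$, when $b<n/\log^3n$.** Here the divide-and-conquer of [10] suffices. Treat each connected component separately. A recursive call must place a vertex set $U$ in an interval $J$, where all neighbours of $U$ outside $U$ are already placed.

If $|J|\le b$, try all orders. Otherwise guess the sequence $X$ of vertices in the middle $b$ positions. In both cases, check all edges whose ends are now placed. Each component of the graph induced on $U\setminus X$ must lie on one side of $X$. It has a placed neighbour, so it must use one of the at most $4b$ positions within distance $b$ of $X$ or of the outside of $J$. Reject the guess if there are more than $4b$ components. Otherwise guess their sides and recurse on both sides. This takes polynomial space and time $2^{O(b\log^2n)}\le2^{O(n/\log n)}$. ∎

### Proof of Theorem 2 from Theorem 3(a)

For feedback arc set, subdivide each arc, allow only the subdividing nodes to be dead, and count the dead nodes.

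For the other two problems, use a node for each vertex and nodes $e^+,e^-$ that open and close each edge $e$. Add arcs $e^+\to v\to e^-$ for both ends $v$ of $e$. In each gap between consecutive vertex nodes, the automaton records the minimum number of open edges. This is at least the size of the cut at that gap. Equality holds in all gaps when edges open as late and close as early as possible. The automaton compares the maximum, or the sum, of these minima with the target. ∎

## 3. Sparsification

In this section $h=\lceil\log n\rceil$.

**Lemma 4.** Given an instance of Ordering, one can enumerate, in polynomial space and time $2^{O(n\log h/h^{1/4})}$, instances on the same nodes with $O(nh^{1/4})$ arcs each. The union of their solution sets is the solution set of the input.

Theorem 3(b) follows at once from Lemma 4 and Theorem 3(a).

*Proof.* We use two branching operations. Each acts on a subdigraph $B$ of the current digraph, with node set $Y$, and leaves the other arcs alone. To *force* a node to be live or dead, we filter the list of its group.

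**Pinning a set $Q\subseteq Y$.** Guess and force which nodes of $Q$ are live, and guess their order. Reject the guess if it violates an arc of $B$. Replace the arcs of $B$ that touch $Q$ by:

- a directed path through the live nodes of $Q$, in the guessed order;
- for each $x\in Y\setminus Q$, the arc to its earliest live out-neighbour in $Q$ and the arc from its latest live in-neighbour in $Q$, where these exist.

By transitivity, the union of the solution sets is preserved. There are at most $(|Q|+1)^{|Q|}$ guesses and at most $2n$ replacement arcs.

**Thinning with threshold $K\ge2$.** Guess a set $Z\subseteq Y$ with $|Z|\le|Y|/K$, and force it to be live. Join two nodes of $Z$ if their undirected distance in $B$ is at most 4. Guess an acyclic orientation $B''$ of this graph. Every comparison below takes place within a clique of this graph, which $B''$ orders linearly.

For $y\in Y$, let $\tau(y)$ be its earliest out-neighbour in $Z$, or $\infty$ if it has none. Build a digraph $B'$ as follows.

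- Keep the arc $y\to\tau(y)$ whenever $\tau(y)\neq\infty$.
- For each $x\in Y\setminus Z$, sort its in-neighbours by decreasing $\tau$ and keep the arcs from the first $K$ of them.
- If such an $x$ has a $(K+1)$st in-neighbour $y^*$, add the arc $\tau(y^*)\to x$. If $\tau(y^*)=\infty$, force $x$ to be dead instead.

Replace $B$ by $B'\cup B''$. Note that $B'$ has at most $(K+2)|Y|$ arcs.

Every new solution is an old one. To see this, let $y\to x$ be a live arc that was dropped. If $x\in Z$, the new solution has $y<\tau(y)\le x$. Otherwise it has $y<\tau(y)\le\tau(y^*)<x$.

Every old solution survives some guess. Scan its live nodes in $Y$ in order, starting with $Z=\emptyset$. Add $x$ to $Z$ if more than $K$ of its in-neighbours, live or dead, have no out-neighbour in $Z$ yet. No in-neighbour is counted in two additions, so $|Z|\le|Y|/K$. Orient $B''$ according to the solution. A live $x\notin Z$ has at most $K$ in-neighbours whose $\tau$-value is infinite or later than $x$. So if $y^*$ exists, then $\tau(y^*)$ precedes $x$, as required.

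Suppose that $B$ has maximum degree $\Delta$. Then $B''$ has degree less than $(\Delta+1)^4$. An acyclic orientation can be reconstructed from its in-degrees by repeatedly removing a source. Hence thinning needs at most $\big(eK(\Delta+1)^4\big)^{|Y|/K}$ guesses.

**The procedure.** First thin $\Gamma$ with $K=h^2$. In the result, pin the set consisting of $Z$ and all nodes of degree more than $h^4$ in $B'$. This set has size $O(n/h^2)$, so the two steps need $2^{O(n/h)}$ guesses. Set aside the $O(n)$ replacement arcs. The other arcs form a digraph $B_0$ of maximum degree at most $h^4$.

Now let $K=\lceil h^{1/4}\rceil$. For $i=0,\dots,7$, thin $B_i$, set aside $B_i'$, and let $B_{i+1}=B_i''$, with node set the guessed $Z$. All degrees remain $h^{O(1)}$, so these steps need $2^{O(n\log h/K)}$ guesses and set aside $O(nK)$ arcs. Finally, $B_8$ has at most $n/K^8\le n/h^2$ nodes. Pin all of them. ∎

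## 4. Sparse instances

We now prove Theorem 3(a).

### 4.1 Preparation

We first reduce the degree. For each arc $e$ create dummy nodes $e',e''$ and an arc $e'\to e''$. For each original node $x$, run a directed path from $x$ through the nodes $e'$ of its outgoing arcs. Run another directed path through the nodes $e''$ of its incoming arcs, ending at $x$. Delete the original arcs. Dummies are singleton groups with a new letter, different from $\bot$, which the automaton ignores.

A live original arc becomes a live path, so every new solution restricts to an old one. Conversely, given an old solution, put the dummies of a live node directly before and after it. For a dead node, put its outgoing dummies at the very start and its incoming dummies at the very end. The two instances are therefore equivalent.

Add isolated dummies until the number of nodes is $N=2^h=\Theta(s)$ with $8\mid h$. Now $\Gamma$ has maximum degree at most 3. Enlarge $c$ so that $|\Sigma|+1\le h^c$, and put
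$$\lambda=\log h,\qquad L=\lfloor h/(8c\lambda)\rfloor .$$
There are at most $N^{1/8}$ words of length at most $L$. Let $H$ be the undirected graph underlying $\Gamma$, together with a path through each group. It has maximum degree at most 5.

*Positions* are $h$-bit strings, ordered lexicographically. A *window* is a string of at most $h$ bits, identified with the interval of positions that extend it.

A *request* is a pair $(w,I)$ of a nonempty word of length at most $L$ and a window. A *placement* of the request writes $w$ into an increasing sequence of positions of $I$. A *packing* of a family of requests gives them disjoint placements. Its *trace* is the set of pairs (position, letter) that it writes.

A *plan* assigns letters to the nodes and partitions the nodes into *atoms* of size at most $L$. Each atom has an internal order and a window, and so defines a request. The plan is *safe* if its letters are permitted and every live arc satisfies one of the following:

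- it points forward inside an atom;
- the window of its tail lies entirely before the window of its head.

A safe plan, together with any packing of its requests that spells an accepted word, gives a solution.

### 4.2 Small and large components at every scale

Fix a solution, and let $G$ be the undirected graph of its live arcs. The *level* of an edge is the length of the longest common prefix of the positions of its ends. Let $G_j$ consist of all nodes and the edges of level at least $j$. Thus $G=G_0\supseteq\dots\supseteq G_h$, and $G_h$ has no edges.

The *depth* $d(v)$ is the least $j$ for which the component of $v$ in $G_j$ has at most $L$ nodes. Take this component as the atom of $v$. All its nodes have the same depth, so these atoms partition the nodes. Order each atom as in the solution. Its window is the common $d(v)$-bit prefix of its positions.

An edge $uv$ of level at least $d(u)$ lies inside the atom of $u$. Hence
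$$\text{an edge } uv \text{ between different atoms has level less than } \min\{d(u),d(v)\}.\tag{1}$$
In particular, this plan is safe.

**Lemma 5.** The atoms of positive depth can be grouped into at most $2N/L$ *cells*, each with at most $3L^3$ nodes. Each cell has a *root* node, and each node $v$ of the cell is joined to the root by a path of $G_{d(v)-1}$ inside the cell.

*Proof.* Draw an arrow from an atom $A$ of positive depth to another atom $A'$ if an edge of $G_{d(A)-1}$ joins them. By (1), $d(A')\ge d(A)$.

The atoms of a sink strong component of this digraph have a common depth $d$. Their union is closed under adjacency in $G_{d-1}$, so it has more than $L$ nodes. Thus there are at most $N/L$ sink components. Take a spanning forest of arrows directed towards one atom in each sink component.

Repeatedly detach a minimal subtree with at least $L$ atoms. An atom has at most $3L$ children, so such a subtree has at most $3L^2$ atoms. At most $N/L$ subtrees are detached, and at most $N/L$ smaller trees remain. These are the cells. Choose the root of each cell in its top atom. Each atom $A$ is connected in $G_{d(A)}$, and depths do not decrease along arrows. This gives the required paths. ∎

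The *anchor* of such a cell is the position of its root. The window of $v$ consists of the first $d(v)-1$ bits of the anchor and one further bit. Each atom of depth 0 is a component of $G$, and we make it a cell of its own, without a root.

### 4.3 Certifying safety

The anchors take only $O(Nh/L)=O(N\lambda)$ bits in total. The difficulty is that $\Theta(N)$ edges may run between cells, and we cannot afford to compare two full anchors for each of them.

Our certificate uses a public set of *beacons*, which are nodes carrying $h$-bit strings. A *hint* at a node is a string of at most $h$ bits. It is written either explicitly or as a prefix of a beacon's string. In the second case it is specified by its length and a walk in $H$ to the beacon.

The certificate contains several partitions of the nodes: a *group partition*, a *cell partition*, and $O(\lambda)$ *arc partitions*. It also gives each node $v$ a *label* containing:

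- a letter, an atom number, a rank, a depth $d(v)\in\{0,\dots,h\}$ and a bit $\beta(v)$;
- optionally an anchor, and any number of hints;
- for each incident arc, a bit saying whether $v$ *marks* it, and optionally a declared level;
- for each outgoing arc, the index of an arc partition responsible for it.

Each part of each partition undergoes a polynomial-time test that reads only the labels in that part.

**Group test.** The part is a group, and its letters are permitted.

**Cell test.** At most one node of the part $T$ carries an anchor. This is the anchor of $T$, taken to be $0^h$ if there is none. The window of $v\in T$ is the empty string if $d(v)=0$. Otherwise it is the first $d(v)-1$ bits of the anchor, followed by $\beta(v)$. We require:

1. Each atom number is shared by at most $L$ nodes of $T$, which have equal windows and distinct ranks. They form an atom, ordered by rank.
2. Every live arc inside $T$ satisfies the safety condition.
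3. A node of $T$ marks an arc exactly when the other end is in $T$.
4. Every hint in $T$ is a prefix of the anchor.
5. If $v$ declares level $j$ for an arc, then $j<d(v)$. Bit $j+1$ of its window is 0 if $v$ is the tail, and 1 if $v$ is the head.

**Arc test.** Consider each arc $u\to v$ for which this partition is responsible and whose tail lies in the part $X$. We require that $v\in X$ and that one of the following holds:

- The arc is not live.
- The node $u$ marks the arc.
- Both ends declare the same level $j$. From each end, a hint of length at least $j$ can be reached inside $X$ along marked arcs, ignoring directions. These two hints agree on their first $j$ bits.

**Lemma 6.**

- (a) For any beacons, labels and partitions that pass all tests, the plan they describe is safe.
- (b) For every solution, the plan and cells of Section 4.2 are described by a certificate that passes all tests. It has $O(N/h^2)$ beacons. Its labels have length $h^{O(1)}$ each and $O(N\lambda^2)$ in total. Each of its parts is connected in $H$ and has at most $3h^3$ nodes.

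*Proof.* (a) The letters and the arcs within cells are checked directly. A live arc between cells is unmarked by condition 3, so it satisfies the last alternative of the arc test. By conditions 3 and 4, the two anchors agree on their first $j$ bits. By condition 5, the two windows begin with these bits, and continue with 0 at the tail and 1 at the head.

(b) Use the true letters, groups, atoms, cells and marks, and store each anchor at its root. Call an edge of $G$ between different cells *external*. Declare its true level at both ends, and declare no other levels. Condition 5 holds by (1). Apart from hints, the labels take $O(N\lambda)$ bits.

Split the arcs of $\Gamma$ into five matchings. Completed by singletons, these give five arc partitions. Every arc that is not external is assigned to its matching and passes the test.

*Beacons.* For an edge $e$ of $G$ of level $j$, let $B(e,r)$ be the set of nodes within distance $r$ of an end of $e$ in $G_j$. Let $\rho(e)$ be the least $r$ with $|B(e,r)|>h^3$, or $\infty$ if there is none.

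A sample of $\lceil 2N/h^2\rceil$ independent uniform nodes misses a given set of more than $h^3$ nodes with probability at most $\exp(-2h)$. There are at most $3N/2$ edges, so some sample meets $B(e,\rho(e))$ whenever $\rho(e)$ is finite. Take this sample as the beacons, with their positions as their strings.

Let $e$ be external, of level $j$. Call the common $j$-bit prefix of the positions of its ends the *hint of $e$*. By (1) and Lemma 5, it is a prefix of both anchors. It is also a prefix of the position of any beacon in $B(e,\rho(e))$. So it can be written at either end using
$$O\big(\min\{\rho(e),h\}+\lambda\big)\text{ bits}.\tag{2}$$
To treat $e$ *directly* means to write its hint at both ends and assign it to its matching.

Let $r_0=\lceil3\lambda\rceil$. Treat all external edges with $\rho(e)\le2r_0$ directly, at total cost $O(N\lambda)$.

Let $r$ range over $r_0,2r_0,4r_0,\dots$, up to the first value that is at least $h$. An external edge has *class $r$* if $2r<\rho(e)\le4r$. For the last value of $r$, omit the upper bound. Every remaining external edge has a class, and by (2) a hint of class $r$ costs $O(r)$ bits. It suffices to handle each class with one arc partition and $O(N\lambda/r)$ hints.

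*The partition for class $r$.* Let $F$ consist of all nodes and all edges $e$ of $G$ with $\rho(e)>r$. While the remaining graph has an edge, take one of minimum level, say $e$. Let $X_i$ be the set of nodes within distance $i$ of an end of $e$ in the remaining graph.

By the choice of $e$, we have $X_r\subseteq B(e,r)$, so $|X_r|\le h^3$. Hence some $i<r$ satisfies
$$|X_{i+1}|\le 2^{3\lambda/r}|X_i|\le(1+3\lambda/r)|X_i|.$$
Make $X_i$ a part and remove it. This cuts at most $3|X_{i+1}\setminus X_i|\le 9\lambda|X_i|/r$ edges. The nodes left at the end become singleton parts. All parts are connected and have at most $h^3$ nodes. At most $9N\lambda/r$ edges of $F$ are cut. Treat the cut edges of class $r$ directly.

*Sharing hints.* Assign the uncut edges of class $r$ to this partition. Consider the edges of $F$ whose ends lie in the same part and in the same cell. Call the components of the spanning subgraph they form *patches*. For each patch that contains an end of an uncut edge of class $r$, choose such an edge of maximum level and write its hint at that end. A patch is connected by marked arcs, and its hint is a prefix of its cell's anchor. So all the assigned edges pass the arc test.

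It remains to count the patches that receive a hint. Suppose that one contains the end $u$ of an edge $e$ of class $r$ and level $j$. By (1) and Lemma 5, there is a path of $G_j$ inside the cell from $u$ to the root. For each edge $e'$ among the first $r$ edges of this path,
$$B(e',r)\subseteq B(e,2r).$$
Since $\rho(e)>2r$, all these edges belong to $F$. Therefore the patch contains an end of a cut edge, or contains the root, or has more than $r$ nodes. The number of such patches is at most
$$18N\lambda/r+2N/L+N/r=O(N\lambda/r),$$
where we used $r<2h$.

Summing over the $O(\lambda)$ classes gives $O(N\lambda^2)$ bits. Each node receives $O(\lambda)$ hints. ∎

### 4.4 Certifying a packing

The *buckets* are the $N^{1/4}$ windows given by strings of $h/4$ bits. A request is *wide* if its window has at most $h/4$ bits, and *narrow* otherwise.

A *cutting* of a wide request $(w,I)$ splits $w$ into nonempty factors and assigns them, from left to right, to distinct buckets inside $I$. Cuttings of a family of requests produce a *capacity vector* $f$, where $f(w',B)$ counts the factors $w'$ assigned to bucket $B$. As in [10], this vector is all that the buckets need to know about these small components.

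**Lemma 7.** Given at most $N$ wide requests and a vector $f$, one can decide whether the requests can produce $f$ in time $2^{O(N^{3/8}h^2)}$ and polynomial space.

*Proof.* A capacity vector has at most $N^{3/8}$ entries, each at most $N$. A single request can be checked directly. Otherwise split the requests into two halves, guess the vector produced by the first half, and recurse on both halves. The recursion has depth at most $h$. ∎

Inside a bucket we need a short description of an actual packing. To distinguish equal requests, attach a number in $\{1,\dots,N\}$ to each. There are $N^{O(1)}$ numbered requests. A *table* gives each numbered request with word $w$ a list of $h^{O(|w|)}$ placements. Since $h^{O(L)}=N^{O(1)}$, a table has polynomial size.

**Lemma 8.** One can enumerate, in time $2^{O(N/h)}$ and polynomial space, a family of tables with the following property. For every packing of distinct numbered requests, some table contains all the placements of a packing of the same requests with the same trace.

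*Proof.* We treat each word length $a\le L$ separately. Order the numbered requests, and compare packings of the same requests lexicographically. Call a packing *canonical* if it is the first one with its requests and its trace. We may assume that the given packing of the requests of length $a$ is canonical. Every subpacking of a canonical packing is canonical, since an improvement of the subpacking would improve the whole.

Put $\ell=\lceil N/h^5\rceil$ and $D=(3h^{c+5})^a$. A canonical packing is determined by its requests and trace. So any $\ell$ requests of length $a$ have at most
$$\binom{N|\Sigma|}{\ell a}\le D^\ell$$
canonical packings.

A *predictor* consists of $\ell-1$ requests, some of them with prescribed placements. Given a further request $q$, it considers all canonical packings of these $\ell$ requests that obey the prescriptions. It lists the placements of $q$ that occur in at least a $D^{-2}$ fraction of them. If there are no such packings, or $q$ is one of its own requests, it lists nothing. Each list has at most $D^2$ entries.

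We claim that, for any canonical packing $P$ of $m\ge2\ell$ requests, some predictor lists the correct placement for at least $m/4$ of them. Choose a uniformly random sequence $q_1,\dots,q_\ell$ of distinct requests of $P$. Let $C_i$ count the canonical packings of all $\ell$ requests that agree with $P$ on $q_1,\dots,q_i$. Then
$$D^\ell\ge C_0\ge C_1\ge\dots\ge C_\ell=1.$$
So some $i$ satisfies $\mathbb E\log(C_{i-1}/C_i)\le\log D$. Fix all $q_j$ with $j\ne i$ so that this bound still holds for the conditional expectation. By Markov's inequality, $C_i/C_{i-1}\ge D^{-2}$ for at least half of the $m-\ell+1$ choices of $q_i$. The fixed requests, with the placements of $q_1,\dots,q_{i-1}$ prescribed as in $P$, form the claimed predictor.

Apply the claim repeatedly to the requests whose placements have not yet been listed. After $O(h)$ predictors, fewer than $2\ell$ requests remain, and we record their placements explicitly. The union of the lists has $O(hD^2)=h^{O(a)}$ placements per request.

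Over all lengths $a$, the predictors and explicit placements take $O(L\cdot h\cdot\ell h^2)=O(N/h)$ bits. Enumerate all such descriptions. Each table is computed by brute force over the placements of $\ell$ requests, including the tests for canonicity. This takes time $2^{O(\ell h^2)}$ and polynomial space. ∎

### 4.5 From local tests to fixed scopes

Theorem A needs scopes that are fixed in advance, whereas the parts in Lemma 6 depend on the solution. We bridge this with a network of processors.

Split the nodes into $N^{1/4}$ fixed *blocks* of size $N^{3/4}$. There is one processor for each block and one for each bucket. Each processor has a private string and shares a string with every other processor. It applies a polynomial-time test to the strings it sees, and may also read public data of polynomial size. To *send* a message means to check that the shared string contains it. Malformed strings are rejected.

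Call a choice of strings *short* if their total length is at most $CN\lambda^4$, for a suitable constant $C$, and each processor sees at most $N^{4/5}$ bits.

We can decide whether some short choice passes all tests. Guess the lengths of the strings, in $2^{O(N^{1/2}h)}$ ways. Make each bit a variable and each processor a constraint. Pad so that all scopes are nonempty and there are at least $N$ variables. Every variable lies in at most two scopes, so Theorem A applies. The decision takes polynomial space and time
$$2^{O(N\lambda^4/\sqrt h)}.\tag{3}$$

Each block processor keeps the labels of its nodes in its private string. A *record* is a set of nodes together with their labels.

**Lemma 9.** There is a protocol at the end of which the block processors hold records, with the following properties.

- (a) If all processors accept, the records partition the nodes and contain their actual labels.
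- (b) Suppose that the labels have length $h^{O(1)}$ each and $O(N\lambda^2)$ in total. Then every partition into sets that are connected in $H$ and have at most $3h^3$ nodes is the outcome of an accepting run. The run uses $O(N\lambda^3)$ bits in total and $N^{3/4}h^{O(1)}$ bits per processor.

*Proof.* Initially each processor holds the singleton records of its block. There are $t=\lceil\log_{6/5}(3h^3)\rceil=O(\lambda)$ rounds. In each round, a processor sends each of its records to one processor, possibly itself, together with a *target* node in the receiver's block. It checks that its outgoing messages contain exactly its records, each once. The receiver merges records that have the same target. This proves (a).

For (b), note that a connected set of $a\ge2$ nodes splits into two connected sets of at least $a/6$ nodes each. Indeed, take a spanning tree and cut off the largest branch at a centroid. That branch has between $\max\{1,(a-1)/5\}$ and $a/2$ nodes.

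Let $\mathcal P_t$ be the desired partition, and obtain $\mathcal P_{i-1}$ by splitting every non-singleton part of $\mathcal P_i$ in this way. Then $\mathcal P_0$ consists of singletons. In round $i$, the record of $X\in\mathcal P_{i-1}$ is held by the processor of $\min X$. Send it with target $\min X'$, where $X\subseteq X'\in\mathcal P_i$. These two nodes are at distance less than $6|X|$ in $H$.

We encode the messages as follows. For each sender, receiver and size $a\le 3h^3$, list all pairs of nodes, one from each of their blocks, at distance less than $6a$. Both processors know this list. The message has one section for each $a$, which starts with its number of records. The records follow in the order of their pairs $(\min X,\min X')$ in the list. For each record, write:

- the gap $g\ge1$ from the previously used list entry, in $O(1+\log g)$ bits;
- a traversal of a spanning tree of $X$ starting at $\min X$, in $O(a)$ bits;
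- the labels of $X$, in self-delimiting form.

For fixed $a$, all lists together have at most $N5^{6a}\le N2^{14a}$ entries, and this bounds the sum of the gaps. Suppose that $n_a$ records have size $a$. Since $\log g\le15a+g/2^{15a}$, the logarithms of their gaps sum to at most $15an_a+N2^{-a}$. Summing over $a$ gives $O(N)$, because $\sum_a an_a=N$.

The section headers take $N^{1/2}h^{O(1)}$ bits in total. So each round costs $O(N\lambda^2)$ bits. In a round, a processor sends at most one record and receives at most two records per node of its block. Each record has $h^{O(1)}$ bits. ∎

### 4.6 The algorithm

Guess the following public data:

1. $O(N/h^2)$ beacons with their strings;
2. a table from Lemma 8;
3. for each block processor and each possible wide request, a multiplicity in $\{0,\dots,N\}$;
4. a capacity vector $f$;
5. the state of the automaton at every bucket boundary, beginning with the initial state and ending with an accepting state.

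Item 3 consists of $O(N^{5/8})$ numbers, so there are $2^{O(N/h)}$ guesses in all. Discard a guess unless the wide requests in item 3 number at most $N$ and can produce $f$. Lemma 7 decides this. For each remaining guess, use the following network.

**Block processors** run the protocol of Lemma 9 once for each of the $O(\lambda)$ partitions, always with the same labels. They apply the appropriate test of Section 4.3 to every final record. Each processor also checks that the wide requests of the cells it holds have the multiplicities in item 3.

The narrow requests of a cell all lie in the bucket that contains its anchor. If there are any, the processor sends them to that bucket. It writes the anchor once, followed by the depth, last window bit and word of each narrow atom.

**The processor of bucket $B$** takes the narrow requests it receives, together with $f(w,B)$ copies of $(w,B)$ for each word $w$. It checks that their total length is $|B|$ and numbers them consecutively. For each request, its private string selects a placement from the table. It checks that these placements are disjoint, and that the word they spell takes the automaton between the two guessed states.

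We accept if, for some guess, a short choice of strings passes all tests.

**Soundness.** Suppose that we accept. By Lemmas 9(a) and 6(a), the labels describe a safe plan. Its wide requests have cuttings that produce $f$. Match the factors of these cuttings with the corresponding copies placed by the bucket processors. This places every wide atom in order and inside its window. The narrow atoms are placed directly. The placements are disjoint, fill all buckets and spell an accepted word. Hence the instance has a solution.

**Completeness.** Given a solution, take the certificate of Lemma 6(b) and the runs of Lemma 9(b). Use the true multiplicities and automaton states. Obtain $f$ by cutting the wide atoms at the bucket boundaries. The solution packs all requests of the bucket processors. These are distinct as numbered requests, because requests in different buckets have different windows. By Lemma 8, some table contains a packing of them with the same trace, and hence the same word. With these choices all tests pass.

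It remains to check that the strings are short.

- The labels and the $O(\lambda)$ runs of Lemma 9 use $O(N\lambda^4)$ bits.
- Only rooted cells send narrow requests, so these messages use $O(hN/L+N\lambda)=O(N\lambda)$ bits.
- Selecting a placement for a word $w$ takes $O(|w|\lambda)$ bits, which is $O(N\lambda)$ in total.

Each block processor holds at most $N^{3/4}$ cells. The anchors of rooted cells are distinct positions, so each bucket hears from at most $N^{3/4}$ cells. Thus every processor sees $N^{3/4}h^{O(1)}\le N^{4/5}$ bits.

**Resources.** By (3), the total time is
$$2^{O(N/h)}\cdot2^{O(N\lambda^4/\sqrt h)}=2^{O(s(\log\log s)^4/\sqrt{\log s})}.$$
Every step is deterministic and uses polynomial space. This proves Theorem 3(a), and with it Theorems 3(b), 1 and 2. ∎

## 5. Remaining questions

We do not obtain a subexponential algorithm for treewidth. Theorem 2 gives time $2^{o(n)}$ for feedback arc set, cutwidth and minimum linear arrangement when the average degree is at most $(\log n)^{1/2-\varepsilon}$. It gives no improvement for these three problems on dense graphs.

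## References

1. A. Amarilli, C. Paperman. Topological sorting with regular constraints. ICALP 2018.
2. B. Awerbuch. Complexity of network synchronization. *J. ACM* 32, 1985.
3. M. Bentert, F. V. Fomin, T. Inamdar, S. Saurabh. Exponential-time approximation (schemes) for vertex-ordering problems. arXiv:2502.10909.
4. H. L. Bodlaender, F. V. Fomin, A. M. C. A. Koster, D. Kratsch, D. M. Thilikos. A note on exact algorithms for vertex ordering problems on graphs. *Theory Comput. Syst.* 50, 2012.
5. Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Preprint, October 2026.
6. M. Cygan, M. Pilipczuk. Exact and approximate bandwidth. *Theoret. Comput. Sci.* 411, 2010.
7. M. Cygan, M. Pilipczuk. Bandwidth and distortion revisited. *Discrete Appl. Math.* 160, 2012.
8. U. Feige. Coping with the NP-hardness of the graph bandwidth problem. SWAT 2000.
9. F. V. Fomin, A. C. Giannopoulou, M. Pilipczuk. Computing tree-depth faster than $2^n$. *Algorithmica* 73, 2015.
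10. M. Fürer, S. Gaspers, S. P. Kasiviswanathan. An exponential time 2-approximation algorithm for bandwidth. IWPEC 2009.
11. K. Kitsunai, Y. Kobayashi, K. Komuro, H. Tamaki, T. Tano. Computing directed pathwidth in $O(1.89^n)$ time. *Algorithmica* 75, 2016.
12. D. J. Kleitman, K. J. Winston. On the number of graphs without 4-cycles. *Discrete Math.* 41, 1982.
13. T. Koana, S. Kumabe, J. Nederlof. Subexponential-time algorithms for $k$-Set Cover and Hamiltonicity via containers. arXiv:2612.05927.
14. N. Littlestone. Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm. *Machine Learning* 2, 1988.
15. OpenAI. The Exponential Time Hypothesis is false. Preprint, October 2026.
16. I. Razgon. Computing minimum directed feedback vertex set in $O^*(1.9977^n)$. ICTCS 2007.
17. M. Wu, M. Wang. Counting feedback vertex sets of all sizes in subexponential time, conditionally. arXiv:2611.02548.
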